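\documentclass[letterpaper, twoside, 11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}}
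\newcommand{\Os}{\mathcal{O}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Fibers of Calabi--Yau period maps via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Serebrennikov's theorem that the members of a projective family of klt Calabi--Yau pairs are isomorphic over each connected component of a fiber of the period map. The isomorphisms come from the flow of an explicit vector field, and they preserve the polarization. As applications, we recover the finiteness of polarized models of fixed degree in a birational class, and the isotriviality of families with a dense set of birational fibers.
\end{abstract}

\maketitle
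\tableofcontents

\section{Introduction}

This note concerns polarized klt Calabi--Yau pairs over $\CC$. In the introduction the results are stated for \emph{K-trivial varieties}, meaning smooth projective varieties with trivial canonical bundle. A polarized abelian variety or K3 surface \cite{PSSh71} can be recovered from its periods, but a K-trivial threefold in general cannot \cite{Sze00}. Serebrennikov \cite{Ser26b} showed that several consequences of the Global Torelli Theorem still hold in every dimension, and even for klt pairs. For pairs, the proofs call on much of the structure theory of Calabi--Yau varieties.

\begin{question*}
When the periods of a family are constant, can one read off isomorphisms between its fibers directly from the volume form?
\end{question*}

We show that one can. This proves the main theorem of \cite{Ser26b}, with the polarization added to its conclusion.

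\begin{introtheorem}\label{A}
Let $\X\to S$ be a smooth projective family of K-trivial varieties over a smooth variety, $\A$ a relatively ample line bundle, and $\Phi\colon S\to\Gamma\backslash\D$ a geometric period map. If $s$ and $s'$ lie in one connected component of a fiber of $\Phi$, then $(\X_s,\A_s)\approx(\X_{s'},\A_{s'})$.
\end{introtheorem}

For smooth fibers, and without $\A$, this is an integrated form of the infinitesimal Torelli theorem. The substantial statement is the one for klt pairs \cite[Theorem 3.17]{Ser26b}, which we prove as Theorem~\ref{main}. Let us compare the arguments.

First, the proof in \cite{Ser26b} gets isotriviality over a dense open set from the algebraicity of period maps \cite{BBT23} and from Ambro's theorem \cite{Amb05}. It reaches the remaining fibers through the singular Beauville--Bogomolov decomposition \cite{MW25}, Artin approximation, a Matsusaka--Mumford argument, and the rigidity of finite group actions.

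Second, there is a route through the separated moduli space of polarized pairs; see \cite[Section 7.3]{BFMT25} and \cite[Section 3.3]{Ser26b}. It also relies on \cite{Amb05}, and it controls the polarization by the structure theorem for the Albanese map.

Our proof of Theorem~\ref{main} uses none of these results. On a cover $\pi\colon\Z\to\X$ the relative log volume form becomes a holomorphic form $\omega$. Over a disc with coordinate $t$ on which the periods are constant, $\omega$ lifts to a holomorphic form $\tom$ on the total space. We put
\begin{equation}\label{field}
v(\varphi)=\frac{1}{\deg\pi}\,\Tr_\pi\left(\frac{\pi^*d\varphi\wedge\tom}{dt\wedge\tom}\right),\qquad\varphi\in\Os_\X .
\end{equation}
A computation in codimension one shows that $v$ is a holomorphic vector field on the singular space $\X$, tangent to the boundary. Since $v(t)=1$, its flow trivializes the family. For a suitable $\tom$ the flow also lifts to $\A$, and this shortens the proof of the next result.

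\begin{introtheorem}\label{B}
Let $M_{d,N}$ be the coarse moduli space of polarized K-trivial varieties of dimension $d$ and degree $N$. Each birational class contributes finitely many points to $M_{d,N}$. Moreover, $M_{d,N}$ is stratified by quasi-projective schemes carrying quasi-finite period maps.
\end{introtheorem}

Earlier cases are in \cite{NN81,Ste85,Sze99,Huy18}. In \cite{Ser26b} the theorem is assembled from two finiteness theorems of \cite{Ser26a}, for models and for numerical classes of polarizations, and from the Albanese argument. We count polarized models in one step, using the vector field and the theorem of Cattani, Deligne and Kaplan on Hodge loci \cite{CDK95}. The plan of combining birational invariance of Hodge structures with an algebraicity theorem and Noetherian induction is taken from \cite{Ser26a}. As in \cite{Ser26b}, one deduces the following.

\begin{introtheorem}\label{C}
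Let $\X\to S$ be a smooth projective family of K-trivial varieties over a smooth variety. If the fibers over a Zariski dense set of closed points are birational to one another, then all closed fibers are isomorphic.
\end{introtheorem}

The versions of Theorems~\ref{B} and~\ref{C} for klt pairs are Theorems~\ref{moduli} and~\ref{rigid}. We do not treat the specialization theorem \cite[Theorem D]{Ser26b}, which is independent of these results, or the later extensions to good minimal models \cite{Ser26c}.

\begin{remark}
The closest predecessor of our argument is \cite[Proposition 2.1 and Theorem 2.2]{Amb05}, which extends \cite{Kaw85}. There the Kodaira--Spencer map of a log resolution is compared with the period map of the cyclic cover at a general point of the base, using equivariant resolutions and Kawamata--Viehweg vanishing. The trace in \eqref{field} replaces this comparison and works at every point. Cao, Guenancia and P\u{a}un \cite{CGP19} deduce local triviality from flatness of the direct image by means of conic Ricci-flat metrics.
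\end{remark}

\begin{remark}
It is classical to turn forms into vector fields with a volume form, and to trivialize a family by a flow. The normalization of $\tom$ in Lemma~\ref{lift} is an analogue of Berndtsson's choice of primitive representatives \cite[Section 4]{Ber09}.
\end{remark}

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\CC$, and points are closed unless stated otherwise. By $\Delta$ we denote an open disc with coordinate $t$.

A \emph{klt 0-pair}, or klt Calabi--Yau pair, is a projective klt pair $(X,B)$ with $B$ an effective $\Q$-divisor and $K_X+B\sim_\Q0$. (It is equivalent to ask that $K_X+B\equiv0$ \cite[Theorem 4.2]{Amb05}.) Thus for sufficiently divisible $m$ there is a rational $m$-canonical form with divisor $-mB$, unique up to a scalar. Two such pairs are \emph{crepant birational}, written $(X,B)\sim_\bir(X',B')$, exactly when some birational map identifies these forms up to a scalar. For K-trivial varieties every birational map does so. A \emph{polarized} pair $(X,B;A)$ carries in addition an ample line bundle $A$. The sign $\approx$ denotes isomorphism.

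\begin{definition}
A \emph{family} $(\X/S,\B;\A)$ consists of a flat projective morphism $f\colon\X\to S$ of relative dimension $d\ge1$ onto a smooth variety, an $f$-ample line bundle $\A$, and a $\Q$-divisor $\B=\sum b_k\B_k$ with $b_k>0$, such that:
\begin{enumerate}
\item the $\B_k$ are flat over $S$ and restrict to distinct prime divisors on each fiber;
\item each fiber $(\X_s,\B_s)$ is a klt 0-pair;
\item $K_\X+\B\sim_{\Q,S}0$.
\end{enumerate}
\end{definition}

This covers the lc-trivial projective elementary klt families of \cite{Ser26b} with effective boundary. Effectivity is assumed in the introduction of that paper, and it is necessary (Example~\ref{neg}).

Let $\X^\sm$ be the smooth locus of $f$, and put $\X^\circ=\X^\sm\smallsetminus\Supp\B$. Locally on $S$, condition (3) provides a relative $m$-canonical form $\sigma$ on $\X^\sm$ with divisor $-m\B$.

We use two standard facts about complex spaces.
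\begin{itemize}
\item[(F1)] A holomorphic vector field has a local flow. The flow preserves each closed subspace whose ideal is stable under the field \cite{Kau65}.
\item[(F2)] Any two points of a connected complex space are joined by a finite chain of holomorphic discs. To see this, resolve the irreducible components.
\end{itemize}

\subsection{Period maps}

\begin{definition}
A \emph{root cover} of a family is a surjective morphism $\pi\colon\Z\to\X$ such that $h=f\circ\pi$ is smooth and projective of relative dimension $d$, together with a form $\omega\in H^0(\Z,\Omega^d_{\Z/S})$ satisfying $\omega^{\otimes m}=\pi^*\sigma$ over $\X^\circ$.
\end{definition}

\begin{construction}\label{cyclic}
Every family has a root cover over a dense open subset of $S$. Shrink $S$ so that $\sigma$ exists. The $m$-th roots of $\sigma$ form an \'etale cover $\Z^\circ\to\X^\circ$ with a tautological relative $d$-form $\omega$. Let $\Z\supseteq\Z^\circ$ be a projective resolution of the normalization of $\X$ in $\Z^\circ$. After shrinking $S$ again, $\Z/S$ is smooth and each $\Z^\circ_s$ is dense in $\Z_s$. The klt condition says that each $\omega_s$ is square integrable, so $\omega$ has no poles on $\Z$.
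\end{construction}

\begin{definition}
Let $\V$ be a polarized integral variation of Hodge structures on $S$, and $\Ho$ the deepest non-zero piece of its Hodge filtration. Let $\Phi\colon S\to\Gamma\backslash\D$ be its period map, where $\Gamma$ is the isometry group of the lattice. We call $\Phi$ \emph{geometric} if, locally in the analytic topology of $S$, there are a root cover and a map of local systems $j\colon\V_\CC\to R^dh_*\CC$ such that
\begin{equation}\label{geom}
[\omega_s]\in j(\Ho_s)\subseteq H^{d,0}(\Z_s)\quad\text{for all }s.
\end{equation}
\end{definition}

\begin{example}
All period maps in the theorems of \cite{Ser26b} are geometric, with $j$ an inclusion. For the full, primitive and transcendental period maps of \cite[Construction 3.2]{Ser26b}, take for $\Z$ the given \'etale cover with K-trivial fibers; in Theorem~\ref{A} this is $\X$ itself. For the map $\Phi^{\mathrm{CY}}$ of \cite[Construction 3.12 and Definition 3.13]{Ser26b}, take the resolved index-one cover, which is assumed there to be smooth over $S$. In that case the Hodge filtration is reindexed so that $\Ho$ is the line spanned by $\omega$.
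\end{example}

\subsection{Hodge loci}
This subsection is needed only from Section~\ref{sec:moduli} on.

\begin{theorem}[{\cite[Theorem 1.1]{CDK95}}]\label{CDK}
Let $\mathcal W$ be an integral variation of Hodge structures of weight $0$, with polarization $Q$, on a smooth variety $S$, and let $K\in\ZZ$. The pairs $(s,u)$, where $u\in\mathcal W_s$ is integral of type $(0,0)$ and $Q(u,u)\le K$, form a scheme finite over $S$.
\end{theorem}

\begin{corollary}\label{locus}
Let $\V$ be a polarized integral variation on a smooth variety $S$, and $T$ a polarized integral Hodge structure of the same weight. The complex space $I(T,\V)$ of pairs $(s,u)$, where $u\colon T\to\V_s$ is an isometric embedding of integral Hodge structures, has finitely many connected components.
\end{corollary}

\begin{proof}
The variation $\Hom(T,\V)$ is polarized by an integer multiple of $\operatorname{tr}(u^\dagger u')$, where $u^\dagger$ is the adjoint of $u$. Being isometric means $u^\dagger u=\mathrm{id}$. This condition is locally constant, and it gives $\operatorname{tr}(u^\dagger u)=\operatorname{rk}T$. So $I(T,\V)$ is a union of connected components of one of the schemes in Theorem~\ref{CDK}.
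\end{proof}

For $Z$ smooth and projective of pure dimension $d$, let $T(Z)$ be the smallest saturated Hodge substructure of $H^d(Z,\ZZ)/\text{torsion}$ whose complexification contains $H^{d,0}(Z)$. It lies in the primitive lattice of every ample class. Hence the cup product, with the usual sign, polarizes it. The next fact is well known.

\begin{lemma}\label{trans}
The polarized integral Hodge structure $T(Z)$ is a birational invariant of $Z$.
\end{lemma}

\begin{proof}
It suffices to consider a birational morphism $p\colon W\to Z$ with $W$ smooth and projective. The map $p^*$ is isometric and $p_*p^*=\mathrm{id}$. Its image is therefore a saturated Hodge substructure, and it contains $H^{d,0}(W)$. Thus $T(W)=p^*T(Z)$.
\end{proof}

\section{Main results}

\subsection{Smooth case}
The first step concerns smooth families only. We write $\nabla$ for the Gauss--Manin connection. For a line bundle $L$ on a manifold $\Z$ with transition functions $g_{ij}$, let $c(L)\in H^1(\Z,\Omega^1_\Z)$ be the class of the cocycle $d\log g_{ij}$.

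\begin{lemma}\label{lift}
Let $h\colon\Z\to\Delta$ be smooth and projective with connected fibers of dimension $d$. Let $L$ be a line bundle on $\Z$ that is semiample and big on each fiber. Suppose that $\omega\in H^0(\Z,\Omega^d_{\Z/\Delta})$ satisfies
\begin{equation}\label{flat}
\nabla_{\partial/\partial t}[\omega_t]\in H^{d,0}(\Z_t)\quad\text{for all }t\in\Delta.
\end{equation}
Then $\omega$ lifts to a form $\tom\in H^0(\Z,\Omega^d_\Z)$ with $c(L)\wedge\tom=0$ in $H^1(\Z,\Omega^{d+1}_\Z)$.
\end{lemma}

\begin{proof}
Since $\Delta$ is Stein, $H^q(\Z,\Omega^p_{\Z/\Delta})$ is the space of sections of the vector bundle $R^qh_*\Omega^p_{\Z/\Delta}$, whose fibers are $H^{p,q}(\Z_t)$. Consider the exact sequence
\[
0\longrightarrow\Omega^{d-1}_{\Z/\Delta}\xrightarrow{\ dt\wedge\ }\Omega^d_\Z\longrightarrow\Omega^d_{\Z/\Delta}\longrightarrow0 .
\]
The obstruction to lifting $\omega$ is a section of $R^1h_*\Omega^{d-1}_{\Z/\Delta}$. Up to sign, its value at $t$ is the contraction of $\omega_t$ with the Kodaira--Spencer class. By Griffiths' formula \cite[Chapter 10]{Voi02}, this is the $(d-1,1)$-component of $\nabla_{\partial/\partial t}[\omega_t]$, which vanishes. So a lift $\tom$ exists.

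We may add $dt\wedge\eta$ to $\tom$ for any $\eta\in H^0(\Z,\Omega^{d-1}_{\Z/\Delta})$. Since $\Omega^{d+1}_\Z=dt\wedge\Omega^d_{\Z/\Delta}$, it remains to show that
\[
c(L)\wedge{}\colon h_*\Omega^{d-1}_{\Z/\Delta}\longrightarrow R^1h_*\Omega^d_{\Z/\Delta}
\]
is an isomorphism. Both bundles have rank $h^{d-1,0}=h^{d,1}$, so we check injectivity on fibers. The class $c_1(L|_{\Z_t})$ contains a positive multiple $\alpha$ of the pullback of a Fubini--Study form under a generically finite map. The form $\alpha$ is semipositive, and positive on a dense open set. Hence $\int_{\Z_t}\alpha\wedge\eta\wedge\overline\eta\ne0$ for every non-zero holomorphic $(d-1)$-form $\eta$ on $\Z_t$, and so $[\alpha\wedge\eta]\ne0$.
\end{proof}

If $\omega$ has no zeros, then $\varphi\mapsto(d\varphi\wedge\tom)/(dt\wedge\tom)$ is a holomorphic vector field lifting $\partial/\partial t$. This is the field that proves Theorem~\ref{A}. In general it may have poles along the zeros of $\omega$. We now show that they disappear after taking the trace.

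\subsection{General case}

\begin{lemma}\label{trace}
Let $\pi\colon Z\to X$ be a proper surjective holomorphic map from a connected manifold to a normal complex space, both of dimension $n$. Let $B$ be an effective $\Q$-divisor on $X$. Let $\Sigma$ be a meromorphic $m$-canonical form with divisor $-mB$, defined off an analytic subset of $X$ of codimension at least two. Suppose that $\Theta$ is a holomorphic $n$-form on $Z$ with $\Theta^{\otimes m}=\pi^*\Sigma$.

For an open set $U\subseteq X$ and a holomorphic $n$-form $\theta$ on $\pi^{-1}(U)$, put
\[
\tau(\theta)(x)=\frac1{\deg\pi}\sum_{\pi(z)=x}\frac{\theta}{\Theta}(z)\qquad\text{for general }x\in U.
\]
\begin{enumerate}
\item The function $\tau(\theta)$ extends holomorphically to $U$.
\item Let $\varphi\in\Os(U)$ vanish on a component $D$ of $B$, and let $\beta$ be a holomorphic $(n-1)$-form on $\pi^{-1}(U)$. Then $\tau(\pi^*d\varphi\wedge\beta)$ vanishes on $D$.
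\end{enumerate}
\end{lemma}

\begin{proof}
As $X$ is normal, we may discard analytic subsets of codimension at least two. So we assume that $X$ is smooth, that $\pi$ is finite, and that the union of $\Supp B$ and the branch locus is a smooth divisor. Take a small polydisc with coordinates $x_1,\dots,x_n$ in which this divisor is contained in $\{x_1=0\}$. Let $b\ge0$ be the coefficient of $\{x_1=0\}$ in $B$. On each component of the preimage there are coordinates in which
\[
\pi(z,x_2,\dots,x_n)=(z^e,x_2,\dots,x_n),\qquad
\Theta=(\text{unit})\cdot z^{\,e-1-eb}\,dz\wedge dx_2\wedge\dots\wedge dx_n .
\]
Consequently
\begin{equation}\label{estimate}
\theta/\Theta=O\bigl(|x_1|^{\,b-1+1/e}\bigr).
\end{equation}
The exponent is greater than $-1$. Thus $\tau(\theta)$ is holomorphic off $\{x_1=0\}$ and is $o(|x_1|^{-1})$, which proves (1).

For (2), let $D=\{x_1=0\}$, so that $b>0$. Then $z^e$ divides $\pi^*\varphi$, and $z^{e-1}$ divides $\pi^*d\varphi$. The bound \eqref{estimate} improves to $O(|x_1|^b)$, which tends to $0$ along $D$.
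\end{proof}

\begin{proposition}\label{disc}
Let $(\X/S,\B;\A)$ be a family with a root cover $(\Z,\omega)$. Let $\Delta\to S$ be a holomorphic map along which \eqref{flat} holds. Then the polarized pairs $(\X_t,\B_t;\A_t)$, $t\in\Delta$, are all isomorphic.
\end{proposition}

\begin{proof}
Pull everything back to $\Delta$, keeping the notation. The fibers of $\X\to\Delta$ are normal and connected. Hence $\X$ is normal and irreducible, and $\X\smallsetminus\X^\sm$ has codimension at least two. Replace $\Z$ by a connected component that maps onto $\X$. Then Lemma~\ref{lift} applies to $L=\pi^*\A$ and gives a lift $\tom$.

Put $\Theta=dt\wedge\tom$ and $\Sigma=dt^{\otimes m}\otimes\sigma$, so that $\Theta^{\otimes m}=\pi^*\Sigma$. Lemma~\ref{trace}(1) gives an $\Os_\X$-linear map $\tau\colon\pi_*\Omega^{d+1}_\Z\to\Os_\X$ with $\tau(\Theta)=1$. Therefore
\[
v(\varphi)=\tau(\pi^*d\varphi\wedge\tom)
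\]
defines a holomorphic vector field on $\X$ with $v(t)=1$. By Lemma~\ref{trace}(2), it preserves the ideal of each component of $\B$.

Next we lift $v$ to $\A$. Trivialize $\A$ on an open cover $\{U_i\}$, with fiber coordinates $y_i=g_{ij}y_j$. The first \v Cech cohomology of any open cover injects into $H^1$. So the vanishing of $c(L)\wedge\tom$ means that
\[
\pi^*d\log g_{ij}\wedge\tom=\theta_i-\theta_j
\]
for some holomorphic $(d+1)$-forms $\theta_i$ on $\pi^{-1}(U_i)$. Applying $\tau$ gives $v(g_{ij})/g_{ij}=\tau(\theta_i)-\tau(\theta_j)$. Hence the fields $v+\tau(\theta_i)\,y_i\,\partial/\partial y_i$ glue to a vector field on the total space of $\A$. It lifts $v$ and is linear on the fibers.

Fix $t_0\in\Delta$. Since $\X\to\Delta$ is proper and $v(t)=1$, the flow of $v$ for a small complex time $\epsilon$ is an isomorphism $\X_{t_0}\to\X_{t_0+\epsilon}$. It respects the boundary by (F1), and the lifted flow identifies $\A_{t_0}$ with $\A_{t_0+\epsilon}$. These isomorphisms are algebraic by GAGA. So the isomorphism class of the polarized fiber is locally constant on $\Delta$, hence constant.
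\end{proof}

\begin{theorem}\label{main}
Let $(\X/S,\B;\A)$ be a family with a geometric period map $\Phi\colon S\to\Gamma\backslash\D$, and let $P$ be a connected component of a fiber of $\Phi$. Then $(\X_s,\B_s;\A_s)\approx(\X_{s'},\B_{s'};\A_{s'})$ for all $s,s'\in P$.
\end{theorem}

\begin{proof}
The set $P$ is analytic, so by (F2) it suffices to treat a small holomorphic disc $\Delta\to P$. The lifted period map $\Delta\to\D$ takes values in one $\Gamma$-orbit. This orbit is countable, so the map is constant. Thus $j(\Ho_t)$ is a flat subspace of $H^d(\Z_t,\CC)$. By \eqref{geom} it contains $[\omega_t]$, hence also $\nabla_{\partial/\partial t}[\omega_t]$, and it lies in $H^{d,0}(\Z_t)$. So \eqref{flat} holds, and Proposition~\ref{disc} applies.
\end{proof}

\subsection{Moduli space}\label{sec:moduli}
We first prove finiteness inside a single family.

\begin{proposition}\label{finite}
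In a family $(\X/S,\B;\A)$, the fibers crepant birational to a given klt 0-pair $(X,B)$ fall into finitely many isomorphism classes of polarized pairs.
\end{proposition}

\begin{proof}
A proper closed subset of $S$ is a finite union of smooth varieties of smaller dimension. By induction on $\dim S$, we may therefore shrink $S$ and use the root cover of Construction~\ref{cyclic}. We may also assume that $(X,B)=(\X_o,\B_o)$ for some $o\in S$. Let $T=T(\Z_o)$, and let $\V$ be the primitive part of $R^dh_*\ZZ/\text{torsion}$ for some relatively ample class on $\Z$.

Suppose that $(\X_s,\B_s)\sim_\bir(\X_o,\B_o)$. A birational map identifies $\sigma_s$ with a constant multiple of $\sigma_o$, so $\Z_s$ is birational to $\Z_o$. By Lemma~\ref{trans}, $s$ lies in the image of $I(T,\V)\to S$.

For every $(s,u)\in I(T,\V)$ we have $u(T^{d,0})=H^{d,0}(\Z_s)$, because $u$ is injective and the dimensions agree. Along a holomorphic disc in $I(T,\V)$ the integral map $u$ is flat. Hence $H^{d,0}$ is flat there, and \eqref{flat} holds. By Proposition~\ref{disc} and (F2), each connected component of $I(T,\V)$ yields a single polarized pair. By Corollary~\ref{locus}, there are finitely many components.
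\end{proof}

Let $M=M_{d,N}$ be the coarse moduli space of polarized klt 0-pairs $(X,B;A)$ with $\dim X=d$, $A^d=N$, and $B$ marked by a fixed vector of positive rational coefficients; see \cite{Kol23} and \cite[Section 7.3]{BFMT25}, or \cite{Vie95} for smooth varieties. A pair has finitely many markings, so they do not affect finiteness and we suppress them.

We use only that $M$ is the coarse space of a Deligne--Mumford stack of finite type. By stratifying an atlas and passing to finite covers, one writes any locally closed $U\subseteq M$ as the union of the images of finitely many families. A \emph{period map on $U$} is a holomorphic map $U\to\Gamma\backslash\D$ that pulls back to geometric period maps on some such finite collection of families. The CY period maps on the strata of \cite[Section 3.3]{Ser26b} are of this kind.

\begin{theorem}\label{moduli}
For every klt 0-pair $(X,B)$ the set
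\[
\{\,[(X',B';A')]\in M:\ (X',B')\sim_\bir(X,B)\,\}
\]
is finite. Every period map on a locally closed subspace of $M$ has finite fibers.
\end{theorem}

\begin{proof}
For the first claim, apply Proposition~\ref{finite} to finitely many families covering $M$.

For the second, let $\Phi\colon S\to\Gamma\backslash\D$ be the geometric period map of one of the covering families, and $\V$ its variation. Let $T$ be the polarized Hodge structure given by a point $\star\in\Gamma\backslash\D$. An isometric embedding $T\to\V_s$ is bijective, since the lattices have the same rank and discriminant. So $\Phi^{-1}(\star)$ is the image of $I(T,\V)$, and it has finitely many connected components by Corollary~\ref{locus}. Each of them yields a single polarized pair by Theorem~\ref{main}.
\end{proof}

For K-trivial varieties, $M_{d,N}$ is quasi-projective \cite{Vie95}, and primitive cohomology defines a period map on each connected component. Taking these components as the strata, we obtain Theorem~\ref{B}.

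\section{Applications}

The next statement contains Theorem~\ref{C} and \cite[Theorems 4.2 and 4.5]{Ser26b}. It is deduced from finiteness in the same way as in that paper.

\begin{theorem}\label{rigid}
Let $(\X/S,\B;\A)$ be a family whose fibers over a Zariski dense set of closed points are crepant birational to one another. Then all polarized pairs $(\X_s,\B_s;\A_s)$ are isomorphic.
\end{theorem}

\begin{proof}
By Proposition~\ref{finite}, the classifying morphism $S\to M$ sends a dense subset to a finite set. Since $S$ is irreducible, this morphism is constant.
\end{proof}

The constancy of $S\to M$ also shows that the geometric fibers over non-closed points are base changes of the same polarized pair.

We end by showing that the boundary must be effective. The blow-up of the diagonal is used for a similar purpose in \cite[Section 1]{Ser26c}, following \cite{Huy18}.

\begin{example}\label{neg}
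Let $S$ be a projective K3 surface, and let $\X$ be the blow-up of the diagonal in $S\times S$, with exceptional divisor $E$. For $\B=-E$ we have $K_\X+\B\sim0$, and the periods of $\X\to S$ are constant. However, $\X_s=\mathrm{Bl}_sS$ is isomorphic to $\X_{s'}$ only when $s'$ lies in the countable orbit $\Aut(S)\cdot s$. Here $b=-1$ and $e=1$, so the exponent in \eqref{estimate} equals $-1$, and the vector field can have a pole along $E$.
\end{example}

\end{document}
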